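\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Classification of solutions of the critical Choquard equation without finite mass or finite total curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[
(-\Delta)^{\frac n2}u=\big(|x|^{-\mu}*e^{pu}\big)e^{pu}\quad\text{in }\R^n,\qquad p=\tfrac{2n-\mu}{2},\quad 0<\mu<n,\quad n\ge2,
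\]
without assuming finite mass, volume or total curvature. Every solution with $u\ge-o(|x|)$ is a standard bubble. So is every solution whose curvature in $B_R$ is $o(R)$, provided $u\ge -o(|x|^2)$ when $n\ge3$. For $\mu>1$ we construct solutions showing that the rates $o(|x|)$ and $o(R)$ are optimal. For $\mu\le1$ we show that all planar solutions of finite order are bubbles, and that in higher dimensions all solutions with $-o(|x|^2)\le u\le C$ are bubbles. In both classes the threshold $\mu=1$ is exact.
\end{abstract}

\section{Introduction}
This paper is concerned with entire solutions of the Choquard equation
\begin{equation}\label{eq}
(-\Delta)^{\frac n2}u(x)=\Big(\int_{\R^n}\frac{e^{pu(y)}}{|x-y|^\mu}dy\Big)e^{pu(x)}\quad\text{in }\R^n,\qquad p=\frac{2n-\mu}{2},
\end{equation}
where $n\ge2$ and $0<\mu<n$. Solutions are of class $C^n$, and the right-hand side must be finite, which means that
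\begin{equation}\label{def}
\int_{\R^n}\frac{e^{pu}}{(1+|x|)^\mu}dx<\infty .
\end{equation}
For odd $n$ we require $\int|u|(1+|x|)^{-2n}dx<\infty$ and read \eqref{eq} in the sense of distributions. When $u=o(|x|^2)$, integration by parts shows that this includes solutions defined through $(-\Delta)^{1/2}\circ(-\Delta)^{(n-1)/2}$, as in \cite{HN}. A solution of the form
\[
u(x)=\ln\frac{C(\eps)}{|x-x_0|^2+\eps^2},\qquad \eps>0,\ x_0\in\R^n,
\]
is called a \emph{bubble}.

Define $\beta_n$ by $(-\Delta)^{n/2}\ln\frac1{|x|}=\beta_n\delta_0$, and put
\[
F=e^{pu},\quad v=|x|^{-\mu}*F,\quad d\nu=\frac{vF}{\beta_n}dx,\quad M(R)=\nu(B_R),\quad m(R)=R^{-n}\int_{B_R}|u|\,dx .
\]
Then $\beta_nM(R)$ is the total $Q$-curvature of $B_R$ in the metric $e^{2u}|dx|^2$. Since $pu^+\le F$, condition \eqref{def} gives
\begin{equation}\label{plus}
R^{-n}\int_{B_R}u^+dx\to0\quad\text{as }R\to\infty .
\end{equation}
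Thus a lower bound $u\ge-o(|x|^k)$ with $k>0$ already implies $m(R)=o(R^k)$.

Huang and Niu proved the following theorem, which extends a result of Yang and Yu for $n=2$, $\mu<1$.

\begin{thmA}[{\cite[Theorem 1.3]{HN}}]
Let $u\in C^n$ solve \eqref{eq}, with $u=o(|x|^2)$ at infinity if $n\ge3$. If
\begin{equation}\label{B}
\int_{\R^n}F\,dx<\infty\quad\text{and}\quad\int_{\R^n}vF\,dx<\infty,\tag{B}
\end{equation}
then $u$ is a bubble.
\end{thmA}

In the plane, Gluck \cite{Gl} obtained the same conclusion for distributional solutions of finite volume, $\int e^{nu}<\infty$; see also Guo and Peng \cite{GP}. Chen and Deng \cite{CD} treated normal solutions of finite volume in $\R^4$. They also describe a broader classification by Gluck and Marasinghe under an integrability condition, which we know only from their account. By the Hardy--Littlewood--Sobolev inequality, finite volume implies finite total curvature. We know of no earlier classification for \eqref{eq} which allows the total curvature to be infinite a priori.

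Our first result drops the first condition in \eqref{B} and replaces the second by sublinear growth.

\begin{thm}\label{T1}
Let $n\ge2$ and $0<\mu<n$. A solution of \eqref{eq} is a bubble if one of the following holds:

{\rm(a)} $m(R)=o(R)$, for example $u(x)\ge-o(|x|)$;

{\rm(b)} $M(R)=o(R)$ and, if $n\ge3$, $m(R)=o(R^2)$.
\end{thm}

The next two results go beyond sublinear growth. For $\mu\le1$, neither assumes any integrability other than \eqref{def}, without which the equation has no meaning.

\begin{thm}\label{T2}
Let $n\ge3$ and $0<\mu\le1$. A solution of \eqref{eq} with $m(R)=o(R^2)$ and
\begin{equation}\label{upper}
u(x)\le\frac{2(1-\mu)}{\mu}\ln(2+|x|)+C
\end{equation}
is a bubble.
\end{thm}

In the plane we can remove \eqref{upper} and allow any polynomial growth. We say that $u$ has \emph{finite order} if $M(R)=O(R^K)$ for some $K$. This holds if $u\le C\ln(2+|x|)$, since $vF$ then grows at most polynomially. It also holds if $u\ge-C(1+|x|)^K$, by Lemma \ref{Lrep}.

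\begin{thm}\label{T3}
Let $n=2$ and let $u$ be a solution of \eqref{eq} of finite order. If $0<\mu\le1$, then $u$ is a bubble. If $1<\mu<2$, then $u$ is a bubble provided $\int_{\R^2}e^{pu}(1+|x|)^{-1}dx<\infty$.
\end{thm}

\begin{thm}\label{T4}
Let $n\ge2$ and $1<\mu<n$. Then \eqref{eq} has a smooth solution which depends only on $x'=(x_1,\dots,x_{n-1})$ and satisfies $u=-|x'|+O(1)$. For this solution, $m(R)$, $M(R)$ and $\int_{B_R}F$ are all comparable to $R$ as $R\to\infty$.
\end{thm}

\begin{rem}
By Theorem \ref{T4}, for $\mu>1$ neither $o(R)$ in Theorem \ref{T1} can be replaced by $O(R)$, and the weight in Theorem \ref{T3} cannot be replaced by $(1+|x|)^{-1-\eps}$. Moreover, both for planar solutions of finite order and for solutions with $-o(|x|^2)\le u\le C$ in any dimension, hypothesis \eqref{B} can be deleted if and only if $\mu\le1$. We do not know whether \eqref{upper} can be removed from Theorem \ref{T2}, or the finite order assumption from Theorem \ref{T3}.
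\end{rem}

Theorem A is used only at the last step, after \eqref{B} has been proved. The main new tool is Proposition \ref{Pmain}, which bounds the curvature of a ball by a universal constant plus a term linear in its radius. It comes from a Pohozaev identity for a vector field that depends on the solution. The identity for the dilation field is the one used in \cite{Xu,HN}, and the positivity that we gain by symmetrizing is akin to Melnikov's identity for the Cauchy kernel \cite{Me}.

For $\mu=0$, equation \eqref{eq} formally becomes the constant $Q$-curvature equation, whose solutions with finite volume and $u=o(|x|^2)$ were classified in \cite{Lin,WX,Xu}. In the plane this is Liouville's equation. Its solutions of finite order are understood through the developing map, whose Schwarzian derivative is a polynomial; see Nevanlinna \cite{Ne}, Eremenko \cite{Er}, and Eremenko, Gui, Li and Xu \cite{EGLX}. That theory is the model for Theorem \ref{T3}. No developing map is available for \eqref{eq}, so we construct a substitute for the Schwarzian and carry out the asymptotic integration by real-variable methods.

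Section 2 contains the representation formulas and the Pohozaev identity. In Section 3 we prove the curvature estimate and Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Sections 4 and 5.

\section{Preliminaries}
In Sections 2 and 3, $u$ is a solution of \eqref{eq}, with $m(R)=o(R^2)$ if $n\ge3$. Set
\[
N(R)=m(5R)\quad(n=2),\qquad N(R)=R^n\int_{\R^n}\frac{|u|\,dx}{(R+|x|)^{2n}}\quad(n\ge3).
\]
For $n\ge3$ we have
\begin{equation}\label{Nm}
N(2R)\le2^nN(R),\qquad N(R)\le C\sum_{j\ge0}2^{-jn}m(2^jR)=o(R^2).
\end{equation}
Fix radial functions $\eta,\psi\in C_c^\infty(B_1)$ with $0\le\eta\le1$, $\eta=1$ on $B_{1/2}$, $\psi\ge0$ and $\int\psi=1$. We write $\psi^t=t^{-n}\psi(\cdot/t)$ and $g_t=g*\psi^t$.

\begin{lemma}\label{Lrep}
We have $\nu(B_{4R})\le CN(R)$. If $|x|\le R$, then
\[
u(y)=\int_{B_{2R}(x)}\ln\frac{R}{|y-w|}d\nu(w)+h(y),\qquad R|\nabla h|+R^2|D^2h|\le CN(R)\quad\text{in }B_R(x).
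\]
Here $C$ depends only on $n$.
\end{lemma}
\begin{proof}
We only use $(-\Delta)^{n/2}u=\beta_n\nu$, so we may rescale to $R=1$. If $\varphi$ is integrable with compact support, then $(-\Delta)^{n/2}\varphi$ and its derivatives are $O(|y|^{-2n})$ at infinity. For even $n$ they vanish off the support of $\varphi$. Testing the equation with a cutoff supported in $B_5$ gives the first claim.

Let
\[
k=\beta_n^{-1}(-\Delta)^{\frac n2}\Big((1-\eta)\ln\frac1{|\cdot|}\Big)=\delta_0-\beta_n^{-1}(-\Delta)^{\frac n2}\Big(\eta\ln\frac1{|\cdot|}\Big).
\]
By the first expression $k$ is smooth. By the second it has the decay and support just described, and $u=(\eta\ln\frac1{|\cdot|})*\nu+k*u$. Hence for $y\in B_1(x)$,
\[
h(y)=k*u(y)+\int_{B_2(x)}(1-\eta(y-w))\ln|y-w|\,d\nu(w).
\]
Both kernels are smooth, and the bounds follow by differentiation.
\end{proof}

\begin{lemma}\label{LNM}
For $R\ge1$, with $C$ depending on $u$,
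\[
\frac{N(R)}R\le\frac CR+C\int_1^\infty\min\Big\{\frac sR,\frac Rs\Big\}\frac{M(s)}s\,\frac{ds}s .
\]
If $n=2$, we also have $m(R)\le C+C\int_1^RM(s)\frac{ds}s$.
\end{lemma}
\begin{proof}
Let $\bar u(r)$ be the mean of $u$ on $\ptl B_r$. If $n=2$, then $-r\bar u'(r)=M(r)$. If $n\ge3$, let $R\to\infty$ in Lemma \ref{Lrep}. By \eqref{Nm} we obtain $-\Delta u(y)=(n-2)\int|y-w|^{-2}d\nu(w)$, and integration over $B_r$ gives
\[
0\le-r\bar u'(r)\le C\int\min\{1,r^2|w|^{-2}\}d\nu(w)=2Cr^2\int_r^\infty M(s)\frac{ds}{s^3}.
\]
In both cases $\bar u$ is nonincreasing. Since $|u|=2u^+-u$, \eqref{plus} gives $m(R)\le C-|B_1|\bar u(R)$. Integrating in $r$ proves the last claim and, in every dimension,
\[
m(R)\le C+C\int_1^\infty\min\{1,R^2s^{-2}\}M(s)\frac{ds}s .
\]
The same bound holds for $N(R)$, by \eqref{Nm} when $n\ge3$.
\end{proof}

The symmetric measure $d\Pi=\beta_n^{-1}F(y)F(w)|y-w|^{-\mu}dy\,dw$ has both marginals equal to $\nu$. For a vector field $X$ we put
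\[
K_X(y,w)=\frac{(X(y)-X(w))\cdot(y-w)}{|y-w|^2}.
\]

\begin{lemma}
For every $X\in C_c^1(\R^n,\R^n)$,
\begin{equation}\label{Poh}
\int X\cdot\nabla u\,d\nu=-\frac1p\int\dv X\,d\nu+\frac\mu{2p}\iint K_X\,d\Pi .
\end{equation}
\end{lemma}
\begin{proof}
Let $v^\eps=(|\cdot|^2+\eps^2)^{-\mu/2}*F$. We use $pF\nabla u=\nabla F$, integrate by parts and symmetrize:
\[
p\int v^\eps F\,X\cdot\nabla u=-\int v^\eps F\dv X+\frac\mu2\iint K_X\frac{|y-w|^2F(y)F(w)}{(|y-w|^2+\eps^2)^{\mu/2+1}}dy\,dw .
\]
The kernel $K_X$ is bounded and vanishes outside a set of $\Pi$-measure at most $2\nu(\operatorname{supp}X)$. So dominated convergence applies as $\eps\to0$.
\end{proof}

\section{Curvature estimate}
In this section we prove the main estimate and deduce Theorems \ref{T1} and \ref{T2}.

\begin{pro}\label{Pmain}
There is $C=C(n)$ such that, for $|x|\le R$ and $0<t\le R$,
\[
\nu(B_t(x))+t|\nabla u_t(x)|\le C\Big(1+t\frac{N(R)}R\Big).
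\]
\end{pro}
\begin{proof}
Let $\Lambda=N(R)$. We translate and dilate $u$, $\nu$ and $\Pi$ so that $x=0$ and $R=1$; this preserves \eqref{Poh}. Let $\sigma=\nu|_{B_2}$. By Lemma \ref{Lrep}, $\sigma(B_2)\le C\Lambda$ and
\begin{equation}\label{grad}
\nabla u(y)=-\int\frac{y-w}{|y-w|^2}d\sigma(w)+\nabla h(y),\qquad|\nabla h|+|D^2h|\le C\Lambda\quad\text{in }B_1 .
\end{equation}
Define
\[
\phi(y)=\frac1{t^2+|y|^2},\quad A=\int\phi\,d\sigma,\quad G=\int\phi(y)y\,d\sigma,\quad S=(t^2A^2+|G|^2)^{1/2},
\]
and
\[
a=\frac{2G}A,\qquad Y(y)=\phi(y)(y-a),\qquad X=\eta Y .
\]
Since $|a|\le4$, the field $Y-X$ is bounded and Lipschitz with constants depending only on $n$.

For $y\ne w$, let $q$ be the point nearest to $0$ on the line through $y$ and $w$. Write $y=q+s\omega$ and $w=q+s'\omega$, where $|\omega|=1$ and $\omega\perp q$. Then
\begin{align}
\frac{K_Y(y,w)}{\phi(y)\phi(w)}&=t^2+|q|^2-ss'+(s+s')\,a\cdot\omega\label{ker}\\
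&=t^2-y\cdot w+a\cdot(y+w)-\frac{|a|^2}2+2\Big|q-\frac a2\Big|^2.\nonumber
\end{align}
We drop the last square and integrate. By the choice of $a$,
\begin{equation}\label{pos}
\iint K_Y\,d\sigma\,d\sigma\ge t^2A^2-|G|^2+2A\,a\cdot G-\frac{|a|^2A^2}2=S^2 .
\end{equation}

Next, $\int Yd\sigma=-G$, and the Cauchy--Schwarz inequality gives
\[
\int|y||Y|\,d\sigma\le\int\phi|y|^2d\sigma+\frac2A\Big(\int\phi|y|\,d\sigma\Big)^2\le3\int\phi|y|^2d\sigma\le C\Lambda .
\]
Writing $\nabla h(y)=\nabla h(0)+O(\Lambda|y|)$, we get $|\int X\cdot\nabla h\,d\sigma|\le C\Lambda|G|+C\Lambda^2$. So \eqref{grad} and \eqref{pos} yield
\begin{equation}\label{left}
-\int X\cdot\nabla u\,d\nu=\frac12\iint K_X\,d\sigma\,d\sigma-\int X\cdot\nabla h\,d\sigma\ge\frac{S^2}2-C\Lambda S-C\Lambda^2 .
\end{equation}

To bound the right side of \eqref{Poh}, let $\tilde\phi=(1+|a|/t)\phi\mathbf 1_{B_2}$. Differentiation gives $|\dv X|\le C\tilde\phi$. We also have $|K_X(y,w)|\le C(\tilde\phi(y)+\tilde\phi(w))$. For $y,w\in B_2$ this follows from \eqref{ker} and from $\phi\ge1/5$ on $B_2$. For $w\notin B_2$ it follows from $|K_X(y,w)|\le|X(y)|$, and the remaining case is symmetric. Since $\Pi$ has marginals $\nu$, we obtain
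\[
\Big|\int X\cdot\nabla u\,d\nu\Big|\le C\int\tilde\phi\,d\nu=C\Big(A+\frac{2|G|}t\Big)\le\frac{CS}t .
\]
Together with \eqref{left}, this gives $S\le C(\Lambda+1/t)$.

Finally, $\nu(B_t)\le2t^2A\le2tS$. The mollification of $y/|y|^2$ at scale $t$ differs from $\phi(y)y$ by at most $Ct\phi(y)$. Hence \eqref{grad} gives $|\nabla u_t(0)|\le|G|+CtA+C\Lambda\le C(S+\Lambda)$.
\end{proof}

\begin{pro}\label{Pbub}
If $\liminf_{R\to\infty}N(R)/R=0$, then $u$ is a bubble.
\end{pro}
\begin{proof}
Let $R\to\infty$ along a sequence with $N(R)/R\to0$. Proposition \ref{Pmain} gives $\nu(B_t)\le C$ for every $t$, so $\alpha=\nu(\R^n)$ is finite. Lemma \ref{Lrep} gives $\nabla u(x)=-\int\frac{x-y}{|x-y|^2}d\nu(y)$, and therefore
\begin{equation}\label{normal}
u(x)=\int\ln\frac{1+|y|}{|x-y|}d\nu(y)+c .
\end{equation}
Take $X=\eta(x/R)x$ in \eqref{Poh}. The left side is $-\frac12\iint K_Xd\nu\,d\nu$. As $R\to\infty$, we have $K_X\to1$ and $\dv X\to n$ boundedly. Thus $-\alpha^2/2=(-n+\mu/2)\alpha/p=-\alpha$, and $\alpha=2$.

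From \eqref{normal} we get $u\ge-2\ln(1+|x|)+c$. For an upper bound, split the integral at a large fixed ball. Outside that ball use $\ln\frac{1+|y|}{|x-y|}\le\ln(2+|x|)+\ln^+\frac1{|x-y|}$. For each $\eps>0$ and large $|x|$ this gives
\[
u(x)\le-(2-\eps)\ln|x|+J(x),\qquad J(x)=\int\ln^+\frac1{|x-y|}d\nu(y).
\]
Since $\nu(B_2(x_0))\to0$ as $x_0\to\infty$, Jensen's inequality gives, as in \cite{BM}, $\int_{B_1(x_0)}e^{qJ}\le C$ for each fixed $q$ and all large $|x_0|$. As $2p>n$, it follows that $F\in L^q(\R^n)$ for $1\le q<\infty$. Hence $v$ is bounded, $vF$ lies in all these spaces, and $J$ is bounded. So \eqref{B} holds and $u=O(\ln|x|)$.

For odd $n$, \eqref{normal} shows that $(-\Delta)^{(n-1)/2}u$ is the Riesz potential of order one of $vF$, which is bounded. So $u$ is also a solution in the sense of \cite{HN}. Theorem A now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
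In case (a), $N(R)=o(R)$ by the definition of $N$ and \eqref{Nm}. In case (b), $N(R)=o(R)$ by Lemma \ref{LNM}. We conclude by Proposition \ref{Pbub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $R\ge2$ and put
\[
\kappa=\frac{2(1-\mu)}\mu,\qquad b(R)=R^{-\mu}\int_{B_{2R}}F,\qquad\xi(R)=\frac{N(R)}R .
\]
For $x\in B_R$, the region $|x-y|<R^{-\kappa}$ contributes at most $CR^{p\kappa-(n-\mu)\kappa}=CR^{1-\mu}$ to $v(x)$, by \eqref{upper}. The region $|x-y|>R$ contributes at most $C$, by \eqref{def}. Thus
\[
v(x)\le CR^{1-\mu}+V(x),\qquad V(x)=\int_{R^{-\kappa}\le|x-y|\le R}\frac{F(y)}{|x-y|^\mu}dy .
\]
For $y\in B_{2R}$, Proposition \ref{Pmain} and a dyadic decomposition give
\[
\int_{R^{-\kappa}\le|x-y|\le R}\frac{d\nu(x)}{|x-y|^\mu}\le C\big(R^{2-2\mu}+\xi(R)R^{1-\mu}\ln R\big).
\]
Since $VF\,dx\le\beta_nd\nu$ and $\mu\le1$, the Cauchy--Schwarz inequality and Fubini's theorem yield
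\[
\Big(\int_{B_R}VF\Big)^2\le\beta_n\int_{B_R}F\int_{B_R}V\,d\nu\le Cb(R)^2R^2\big(1+\xi(R)\ln R\big).
\]
Hence $M(R)/R\le Cb(R)\big(1+\sqrt{\xi(R)\ln R}\big)$.

Write $b_k=b(2^k)$ and $\xi_k=\xi(2^k)$ for $k\ge1$. By \eqref{def}, $\sum b_k<\infty$. By Lemma \ref{LNM},
\begin{equation}\label{rec}
\xi_i\le C2^{-i}+C\sum_{j\ge1}2^{-|j-i|}b_j\big(1+\sqrt{j\xi_j}\big).
\end{equation}
Inserting $\xi_j=o(2^j)$ gives $\xi_i\le C\sqrt i\,2^{i/2}$. So the numbers
\[
\xi_k^*=\sup_j2^{-\frac23|j-k|}\xi_j,\qquad b_k^*=\sum_j2^{-\frac16|j-k|}b_j
\]
are finite, and $\sqrt{j\xi_j}\le C2^{|j-k|/2}\sqrt{k\xi_k^*}$. Multiply \eqref{rec} by $2^{-\frac23|i-k|}$ and take the supremum over $i$. This gives $\xi_k^*\le C2^{-2k/3}+Cb_k^*(1+\sqrt{k\xi_k^*})$, and hence
\[
\xi_k\le\xi_k^*\le C\big(2^{-2k/3}+b_k^*+k(b_k^*)^2\big).
\]
Since $\sum b_k^*<\infty$, we have $\liminf kb_k^*=0$. Thus $\liminf\xi_k=0$, and Proposition \ref{Pbub} applies.
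\end{proof}

\section{Blow-down in the plane}
In this section we prove Theorem \ref{T3}. Let $n=2$ and $\gamma=\min\{\mu,1\}$. We assume that $u$ has finite order, that
\begin{equation}\label{gam}
\int F(1+|y|)^{-\gamma}dy<\infty,
\end{equation}
and, for a contradiction, that $u$ is not a bubble. By Lemma \ref{LNM}, $m(R)\le CR^K$ for some $K>0$ and all $R\ge1$. Constants may now depend on $u$. We shall find a chain of points going to infinity along which $u$ is bounded below, and which carries too much mass for \eqref{gam}.

We identify $\R^2$ with $\mathbb C$ and put $\Phi=2\ptl u=u_{x_1}-iu_{x_2}$, so that $\bar\ptl\Phi=-\pi\nu$. Let $c_t=\frac1z*\psi^t$. Then $c_t=1/z$ for $|z|\ge t$, $\bar\ptl c_t=\pi\psi^t$, and $|\nabla c_t|\le C(t+|z|)^{-2}$. Define
\[
E^t(z)=-\frac\mu{2p}\iint\Big[\ptl c_t(z-y)+\ptl c_t(z-w)+2\frac{c_t(z-y)-c_t(z-w)}{y-w}\Big]d\Pi(y,w)
\]
and
\[
I_\lambda(z,r)=\int\frac{F(y)\,dy}{(r+|z-y|)^\lambda}.
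\]
The bracket is bounded by $C(t+\min\{|z-y|,|z-w|\})^{-2}$. For $y,w\notin B_t(z)$ it equals $-\frac{(y-w)^2}{(z-y)^2(z-w)^2}$. Using $|y-w|^{2-\mu}\le C(|z-y|^{2-\mu}+|z-w|^{2-\mu})$ for $y,w\notin B_r(z)$, we see that the integral converges and that
\begin{equation}\label{E}
|E^t(z)|\le C\int_{B_r(z)}\frac{d\nu(y)}{(t+|z-y|)^2}+CI_\mu(z,r)I_2(z,r)\qquad(r\ge t).
\end{equation}

We need two more estimates. First, Lemma \ref{Lrep} gives
\begin{equation}\label{dPhi}
|\nabla\Phi_t(z)|\le C\int_{B_{2R}(z)}\frac{d\nu(y)}{(t+|z-y|)^2}+C\frac{N(R)}{R^2}\qquad(|z|\le R,\ t\le R).
\end{equation}
Second,
\begin{equation}\label{var}
|(\Phi^2)_t(z)-\Phi_t(z)^2|\le C\ell\Big(\ell+\sup_{B_t(z)}|\Phi_t|\Big),\qquad\ell=\frac{\nu(B_{2t}(z))}t .
\end{equation}
To see this, write $\Phi=\Psi+H$, where $\Psi=-\int_{B_{2t}(z)}\frac{d\nu(y)}{\cdot-y}$ and $H$ is holomorphic in $B_{2t}(z)$. We have $|\Psi|_t\le C\ell$. The mollification of $\frac1{(z-y)(z-w)}$ is $\frac{c_t(z-y)-c_t(z-w)}{y-w}=O(t^{-2})$, so $|(\Psi^2)_t|\le C\ell^2$. By the mean value property, $(H^2)_t(z)=H(z)^2$ and $H=\Phi_t-\Psi_t$ in $B_t(z)$. Expanding the squares gives \eqref{var}.

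The polynomial in the next lemma replaces the Schwarzian derivative.

\begin{lemma}\label{LT}
The function $T=(\Phi^2)_t-2\ptl\Phi_t-E^t$ is a polynomial in $z$ and does not depend on $t$. For $R\ge1$, $|z|\le R$ and $t\le R$,
\begin{equation}\label{appr}
|(\Phi^2)_t(z)-T(z)|\le C\Big(\frac1{t^2}+\frac{N(R)}{Rt}+\frac1R\Big).
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{Poh} to the fields $\varphi$ and $i\varphi$, where $\varphi\in C_c^\infty(\mathbb C)$. Since $\frac2p=1+\frac\mu{2p}$, we get
\[
\int(\varphi\Phi+\ptl\varphi)\,d\nu=\frac\mu{4p}\iint\Big[2\frac{\varphi(y)-\varphi(w)}{y-w}-\ptl\varphi(y)-\ptl\varphi(w)\Big]d\Pi .
\]
Take $\varphi=\psi^t(z-\cdot)$ and multiply by $-2\pi$. The result is $\bar\ptl((\Phi^2)_t-2\ptl\Phi_t)=\bar\ptl E^t$, so $T=T^t$ is entire. Mollifications commute and fix entire functions. Hence $T^t=(T^t)_s=(T^s)_t=T^s$.

Estimate \eqref{appr} follows from \eqref{E} with $r=R$, \eqref{dPhi} and Proposition \ref{Pmain}, because \eqref{gam} gives $I_\mu(z,R)\le C$ and $I_2(z,R)\le C/R$. Now take $t=R/2$ in \eqref{appr} and \eqref{var}, and use Proposition \ref{Pmain} again. We get $|T|\le C(1+N(R))^2$ in $B_{R/2}$, so $T$ is a polynomial.
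\end{proof}

Recall that a sequence of superharmonic functions $U_k$ which is bounded in $L^1_{loc}$ has a subsequence converging in $L^1_{loc}$ to a superharmonic function $U$. The Riesz measures $\sigma_k=-\frac1{2\pi}\Delta U_k$ then converge weakly to the Riesz measure $\sigma$ of $U$. The following is a form of Delort's lemma \cite{De}, with the proof by symmetrization from \cite{Sc}.

\begin{lemma}\label{LD}
Let $U_k\in C^2(\mathbb C)$ be superharmonic, and let $U_k\to U$ in $L^1_{loc}$ with $U$ locally bounded. Then $U\in H^1_{loc}$, and $(\ptl U_k)^2\to(\ptl U)^2$ in distributions.
\end{lemma}
\begin{proof}
Since $U$ is locally bounded, $\sigma$ has locally finite logarithmic energy. Thus $U\in H^1_{loc}$ and $\sigma$ has no atoms. In a disc $D$ with $\sigma(\ptl D)=0$, write $2\ptl U_k=-\int_D\frac{d\sigma_k(y)}{z-y}+H_k$, and similarly for $U$. The holomorphic functions $H_k$ converge locally uniformly, so the terms of the square which contain $H_k$ converge.

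Test the remaining term with $\varphi\in C_c^\infty(D)$. It equals
\[
\int_D\int_D\frac{g(y)-g(w)}{y-w}d\sigma_k(y)d\sigma_k(w),\qquad g(y)=\int\frac{\varphi(z)}{z-y}dA(z),
\]
and the same formula holds for $\sigma$ because its energy is finite. The kernel is bounded, and it is continuous off the diagonal. The diagonal is a null set for $\sigma\times\sigma$, so this term converges too.
\end{proof}

\begin{lemma}\label{Lmacro}
We have $T\not\equiv0$. With $\rho=1+\frac12\deg T$, we have $N(R)\le CR^\rho$ for $R\ge1$. After a rotation, the leading term of $T$ is $-b^2\rho^2z^{2\rho-2}$ with $b>0$, and
\[
R^{-\rho}u(Rz)\to-b|\im z^\rho|\quad\text{in }L^1_{loc}\quad\text{as }R\to\infty.
\]
\end{lemma}
\begin{proof}
If $T\equiv0$, put $\rho=3/4$ for the moment. Suppose that $m(r)r^{-\rho}$ is unbounded on $[1,\infty)$. As in the method of P\'olya peaks, let $R_k\ge1$ maximize $m(r)r^{-\rho}(1+r/k)^{-K}$. Then $R_k\to\infty$ and $m(R_k)R_k^{-\rho}\to\infty$. The functions $U_k=u(R_k\,\cdot)/m(R_k)$ satisfy
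\[
\int_{B_1}|U_k|=1,\qquad s^{-2}\int_{B_s}|U_k|\le s^\rho\max\{1,s\}^K\quad(s\ge1/R_k).
\]
A subsequential limit $U$ has the same properties for all $s>0$, so it is not constant. It is superharmonic, and $U\le0$ by \eqref{plus}, so it is locally bounded. By \eqref{appr}, for fixed $s$ and $z$,
\[
\big|\big((2\ptl U_k)^2\big)_s(z)\big|\le C_{s,z}\frac{R_k^{2\rho}+m(R_k)+R_k}{m(R_k)^2}\to0 .
\]
Lemma \ref{LD} gives $\ptl U=0$, a contradiction. Thus $N(R)\le CR^\rho$. If $T\equiv0$, Proposition \ref{Pbub} would now make $u$ a bubble. So $T\not\equiv0$.

A rotation by $\theta$ multiplies the leading coefficient of $T$ by $e^{2i\rho\theta}$, which gives the normalization. Let $U$ be any subsequential limit of $R^{-\rho}u(R\,\cdot)$. As above, $U\le0$ is superharmonic, and $(2\ptl U)^2=-b^2\rho^2z^{2\rho-2}$ a.e. Hence $U$ is locally Lipschitz. Also $U(0)=0$, since $s^{-2}\int_{B_s}|U|\le Cs^\rho$.

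Each sector $j\pi/\rho<\arg z<(j+1)\pi/\rho$ is mapped onto the upper half-plane by $\zeta=\pm bz^\rho$, and $(2\ptl_\zeta U)^2=-1$. So $U=g(\im\zeta)$ there, where $g$ is concave, $|g'|=1$ a.e., and $g\le0=g(0)$. This forces $g(s)=-s$.
\end{proof}

For large $|z|$ we define the local length scale
\[
d(z)=|T(z)|^{-1/2}\asymp|z|^{1-\rho}.
\]
Both $d$ and $\nabla d$ are bounded for large $|z|$. Proposition \ref{Pmain} now reads
\begin{equation}\label{lin}
\nu(B_t(z))+t|\Phi_t(z)|\le C\Big(1+\frac t{d(z)}\Big)\qquad(0<t\le2|z|).
\end{equation}

\begin{lemma}\label{Lmeso}
Let $z_k\to\infty$, $t_k/d(z_k)\to\infty$ and $t_k/|z_k|\to0$. Along a subsequence, $T(z_k)/|T(z_k)|\to\tau^2$ and
\[
U_k(z)=\frac{d(z_k)}{t_k}\big(u(z_k+t_kz)-u_{t_k}(z_k)\big)
\]
converges in $L^1_{loc}$ to $c\pm\re(\tau z)$ or to $c-|\re(\tau z)-a|$, with $a,c\in\R$. The Riesz measure of the limit is zero in the first case and $\frac1\pi$ times length on a line in the second. If $\arg z_k\to0$, this line is horizontal.
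\end{lemma}
\begin{proof}
By \eqref{lin}, the Riesz measures $\sigma_k$ are locally bounded, and $|\nabla(U_k)_s|\le C+o(1)$ locally uniformly for each $s>0$. Moreover $(U_k)_1(0)=0$, and $U_k-(U_k)_1$ is the convolution of $\sigma_k$ with a compactly supported integrable kernel. So $U_k$ is bounded in $L^1_{loc}$, and any limit $U$ is Lipschitz. By \eqref{appr} and Lemma \ref{LD}, $(2\ptl U)^2=\tau^2$. Thus $U$ is a concave function of $\re(\tau z)$ with slopes $\pm1$. If $\arg z_k\to0$, then $\tau^2=-1$.
\end{proof}

Let $\Theta(z,t)=d(z)\nu(B_t(z))/t$. We claim that there are $L\ge1$ and $R_0$ such that, for $|z|\ge R_0$ and $Ld(z)/2\le t\le|z|/L$,
\begin{equation}\label{prop}
\Theta(z,t)\ge\tfrac12\quad\text{or}\quad|\Phi_t(z)^2-T(z)|\ge\tfrac1{10}|T(z)|\qquad\Longrightarrow\qquad\Theta(z,2t)\ge\tfrac12 .
\end{equation}
Otherwise Lemma \ref{Lmeso} applies to a sequence of counterexamples. Either hypothesis in \eqref{prop} forces the limit measure to be carried by a line which meets $\overline{B_1}$. Then $\lim\Theta(z_k,2t_k)\ge\sqrt3/\pi>\frac12$, a contradiction.

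We fix $L$, put $t(z)=Ld(z)$, and enlarge $R_0$ so that $4t(z)\le|z|/L$ for $|z|\ge R_0$. Define
\[
Z=\Big\{|z|\ge R_0:\ |\Phi_t(z)^2-T(z)|\ge\tfrac1{10}|T(z)|\ \text{ for some }t\in[t(z)/2,2t(z)]\Big\}.
\]
Iterating \eqref{prop} gives
\begin{equation}\label{dens}
\nu(B_s(z))\ge\frac s{4d(z)}\qquad\text{for }z\in Z,\quad4t(z)\le s\le|z|/L .
\end{equation}
Choose $\eps_0\in(0,\frac12)$ such that $|T(y)/T(z)-1|\le\frac1{10}$ when $|y-z|\le\eps_0|z|$ and $|z|$ is large. Put
\[
\delta(z)=\min\{\dist(z,Z),\eps_0|z|\}.
\]
The next two lemmas describe $u$ away from $Z$. In them, $d$ and $\delta$ stand for $d(z)$ and $\delta(z)$.

\begin{lemma}\label{Ldecay}
If $|z|$ is large and $\delta\ge d$, then $\nu(B_{\delta/8}(z))\le Cd^2/\delta^2$.
\end{lemma}
\begin{proof}
Let $t=t(z)$. In $B_\delta(z)$ we have $|\Phi_t^2/T(z)-1|\le\frac14$. By continuity, there is a unit vector $\omega$ with $\omega\cdot\nabla u_t\ge\frac1{2d}$ in the whole disc. For $r\le\delta$, let $X=\eta(\frac{\cdot-z}r)\omega$. By \eqref{Poh},
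\[
\Big|\int X\cdot\nabla u\,d\nu\Big|\le\frac Cr\nu(B_r(z)).
\]
The difference $\nabla u-\nabla u_t$ is the convolution of $\nu$ with an odd kernel which is supported in $B_t$ and bounded by $1/|y|$. We symmetrize, and use that $\nu(B_t(y))\le C$ for $y\in B_\delta(z)$ by \eqref{lin}:
\[
\Big|\int X\cdot(\nabla u-\nabla u_t)\,d\nu\Big|\le\frac12\iint_{|y-w|<t}\frac{|X(y)-X(w)|}{|y-w|}d\nu\,d\nu\le\frac Cr\nu(B_r(z)).
\]
Therefore $\nu(B_{r/2}(z))\le C\frac dr\nu(B_r(z))$. We apply this three times, starting from $\nu(B_\delta(z))\le C\delta/d$.
\end{proof}

\begin{lemma}\label{LW}
Let $\Omega=\{|z|>R_1:\ \delta>L_1d\}$, with $R_1$ and $L_1$ large. For $z\in\Omega$, let $S(z)$ be the square root of $T(z)$ nearest to $\Phi_{t(z)}(z)$, and let
\[
W(z)=u_{t(z)}(z)-\ln|\Phi_{t(z)}(z)| .
\]
Then $S$ is continuous in $\Omega$, and
\[
|2\ptl W-S|\le Cd\big(\delta^{-2}+I_\mu(z,\delta)I_2(z,\delta)\big).
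\]
\end{lemma}
\begin{proof}
Since $z\notin Z$, we have $|\Phi_{t(z)}(z)-S(z)|\le\frac1{10d}$. In particular $S$ is continuous. Take $L_1\ge16L$, and at first keep $t=t(z)$ frozen. Then $2t\le\delta/8$. By \eqref{dPhi}, \eqref{lin} and Lemma \ref{Ldecay}, $|\ptl\Phi_t|\le C/(d\delta)$, so $|\ptl\Phi_t/\Phi_t|\le C/\delta$.

Put $Q=\Phi_t-\ptl\Phi_t/\Phi_t$. By the definition of $T$,
\[
Q^2-T=\big(\Phi_t^2-(\Phi^2)_t\big)+E^t+(\ptl\Phi_t/\Phi_t)^2 .
\]
We use \eqref{var}, \eqref{E} with $r=\delta/8$, \eqref{lin} and Lemma \ref{Ldecay}. They give
\[
|Q^2-T|\le C\big(\delta^{-2}+I_\mu(z,\delta)I_2(z,\delta)\big).
\]
If $L_1$ is large, then $|Q+S|\ge1/d$. So $Q-S$ obeys the stated bound.

It remains to compare $Q$ with $2\ptl W$. With $t$ frozen,
\[
2\ptl(u_t-\ln|\Phi_t|)=Q+\pi\,(\nu*\psi^t)/\overline{\Phi_t}=Q+O(d/\delta^2).
\]
Next, $t\ptl_tu_t=k(\cdot/t)*\nu$ for a fixed $k\in C_c^\infty(B_1)$. Hence
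\[
|\ptl_tu_t|+t|\ptl_t\Phi_t|\le C\nu(B_t(z))/t\le Cd/\delta^2 .
\]
As $\nabla t(z)$ is bounded, the variation of $t(z)$ contributes a further $O(d/\delta^2)$.
\end{proof}

We turn to the shape of $Z$. The support of the Riesz measure of $-b|\im z^\rho|$ is the union of the rays $\arg z\in\frac\pi\rho\mathbb Z$. By \eqref{dens} and Lemma \ref{Lmacro}, $\arg z$ approaches $\frac\pi\rho\mathbb Z$ as $z\to\infty$ in $Z$. Let
\[
Z^+=Z\cap\Big\{|\arg z|<\frac\pi{2\rho}\Big\},\qquad\vartheta=\frac1{10\rho}.
\]
The set $Z^+$ is unbounded. Otherwise $\delta(R)\ge cR$ for large real $R$, and Lemma \ref{Ldecay} would show that the limit measure vanishes near the point $1$.

\begin{lemma}\label{Lgeo}
For every sufficiently large $L_2$, the following holds for all $z\in Z^+$ of sufficiently large modulus.

{\rm(i)} If $s\in\R$ and $L_2d(z)\le|s|\le2\vartheta|z|$, then $\delta(z+is)\ge\eps_0|s|$ and $z+is\in\Omega$.

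{\rm(ii)} There is $z'\in Z^+$ with $|z'-z-L_2d(z)|\le\frac12L_2d(z)$.
\end{lemma}
\begin{proof}
(i) Since $d(z+is)\le Cd(z)$, it suffices to show that $\dist(z+is,Z)\ge|s|/2$. If this fails, there are $z_k\to\infty$ in $Z^+$, numbers $s_k$ and points $z_k'\in Z$ with
\[
|s_k|/d(z_k)\to\infty,\qquad|s_k|\le2\vartheta|z_k|,\qquad|z_k'-z_k-is_k|<|s_k|/2 .
\]
Then $z_k'\in Z^+$ and $|\im(z_k'-z_k)|\ge|s_k|/2$. The arguments of $z_k$ and $z_k'$ tend to $0$, so $s_k/|z_k|\to0$. Apply Lemma \ref{Lmeso} with $t_k=|s_k|$. By \eqref{dens}, the support of the limit measure contains $0$ and a limit point of $(z_k'-z_k)/t_k$. These points do not lie on one horizontal line, a contradiction.

(ii) If this fails, we can choose $z_k\in Z^+$ and $t_k$ as in Lemma \ref{Lmeso} with $\delta(z_k+t_k)\ge t_k/2$. By \eqref{dens}, the limit measure is $\frac1\pi$ times length on the real axis. By Lemma \ref{Ldecay}, it vanishes near the point $1$. This is a contradiction.
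\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In the far part of the sector $|\arg z|<2\vartheta$, let $\zeta$ be a primitive of the branch of $\sqrt T$ which is asymptotic to $ib\rho z^{\rho-1}$.

We first integrate along the two rays $\arg z=\pm\vartheta$. Far out they lie in $\Omega$, and $\delta\ge c|z|$ on them. There $I_\mu(z,\delta)\le C$ and $I_2(z,\delta)\le C\int F(y)(|z|+|y|)^{-2}dy$. By \eqref{gam}, the error in Lemma \ref{LW} is integrable along the rays. So on each ray $S=\zeta'$ and $W=\re\zeta+O(1)$, or else $S=-\zeta'$ and $W=-\re\zeta+O(1)$.

On these rays, $\re\zeta\sim\mp b|z|^\rho\sin\rho\vartheta$. On the other hand, Jensen's inequality $e^{pu_t}\le F_t$ and \eqref{gam} give $W\le C\ln|z|$. This determines the signs:
\begin{equation}\label{rays}
S=\pm\zeta',\qquad W=\pm\re\zeta+O(1)\qquad\text{on }\arg z=\pm\vartheta .
\end{equation}

Fix $L_2$. Lemma \ref{Lgeo}(ii) gives a sequence $z_j\to\infty$ in $Z^+$ with $\re(z_{j+1}-z_j)\asymp d(z_j)$. For large $R$, let
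\[
d_R=R^{1-\rho},\qquad\mathcal J=\{j:R\le\re z_j\le2R\}.
\]
Then $\#\mathcal J\asymp R/d_R$, and the real parts of these $z_j$ are $cd_R$-separated.

For $j\in\mathcal J$, put $z_j^\pm=z_j\pm iL_2d(z_j)$, and join $z_j^\pm$ to the ray $\arg z=\pm\vartheta$ by a vertical segment. By Lemma \ref{Lgeo}(i) this segment lies in $\Omega$, so $S=\pm\zeta'$ on it by continuity. At its point $z=z_j\pm is$ we have $\delta(z)+|z-y|\ge c(s+|z_j-y|)$ for all $y$. Lemma \ref{LW} and \eqref{rays} give
\begin{align}
|W(z_j^\pm)\mp\re\zeta(z_j^\pm)|&\le C+Cd_R\int_{cd_R}^\infty\big(s^{-2}+I_\mu(z_j,s)I_2(z_j,s)\big)ds\nonumber\\
&\le C+Cd_R\,I_\mu(z_j,d_R)I_1(z_j,d_R)\le C+CI_\gamma(z_j,d_R)^2.\label{vert}
\end{align}
In the last step we used $I_\lambda(z,r)\le r^{\gamma-\lambda}I_\gamma(z,r)$ for $\lambda\ge\gamma$, and $d_R^{2\gamma-\mu}\le1$.

By the separation of the $z_j$, the average of $(d_R+|z_j-y|)^{-\gamma}$ over $j\in\mathcal J$ is at most $CR^{-\gamma}\ln R$ for every $y$. For $|y|\ge6R$ it is at most $C|y|^{-\gamma}$. By \eqref{gam}, $\sum_k2^{-k\gamma}\int_{B_{6\cdot2^k}}F<\infty$. So there is a sequence $R\to\infty$ along which
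\begin{equation}\label{small}
R^{-\gamma}\ln R\int_{B_{6R}}F\to0 .
\end{equation}
For these $R$, the average of $I_\gamma(z_j,d_R)$ over $\mathcal J$ is bounded. Hence $I_\gamma(z_j,d_R)\le C$ for at least half of the indices $j\in\mathcal J$.

Take such an index. Since $|\zeta(z_j^+)-\zeta(z_j^-)|\le C$, adding the two estimates \eqref{vert} gives
\[
W(z_j^+)+W(z_j^-)\ge-C .
\]
So at one of the points $z=z_j^\pm$ we have $u_{t(z)}(z)\ge-\ln d_R-C$. By Jensen's inequality,
\[
\int_{B_{t(z)}(z)}F\ge cd_R^{2-p}=cd_R^{\mu/2}\ge cd_R .
\]
These discs lie in $B_{6R}$ and have bounded overlap, and there are at least $cR/d_R$ of them. Thus $\int_{B_{6R}}F\ge cR$, which contradicts \eqref{small}.
\end{proof}

\section{Cylindrical solutions}
We use a fixed point argument with normalized total curvature, a device familiar from the $Q$-curvature equation; see for instance \cite{WY}.

\begin{proof}[Proof of Theorem \ref{T4}]
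We work in $\R^{n-1}$. For $L\ge1$, let $\mathcal K$ be the set of radial, radially nonincreasing, $1$-Lipschitz functions $w$ with $w(0)=0$ and $w(x)\le L-|x|$. This set is nonempty, convex, and compact for locally uniform convergence. Since $\mu>1$, the constant $c_\mu=\int_\R(1+s^2)^{-\mu/2}ds$ is finite. For $w\in\mathcal K$, put
\[
f_w=c_\mu\big(|\cdot|^{1-\mu}*e^{pw}\big)e^{pw},\qquad g_w=\frac{f_w}{\int f_w},\qquad\mathcal Tw(x)=\int(|y|-|x-y|)g_w(y)\,dy .
\]
The convolution converges because $\mu-1<n-1$. Since $w\ge-|x|$, we have $\int f_w\ge c>0$ with $c$ independent of $L$. Hence
\begin{equation}\label{tail}
g_w(y)\le CL^{n-1}e^{p(L-|y|)}.
\end{equation}
By dominated convergence, $\mathcal T$ is continuous on $\mathcal K$.

The function $\mathcal Tw$ is radial, concave and $1$-Lipschitz, and it vanishes at $0$. In particular it is radially nonincreasing. By Jensen's inequality, $\mathcal Tw(x)\le\int|y|g_w\,dy-|x|$.

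A convolution of radially nonincreasing functions is radially nonincreasing, so $g_w$ has this property too. Thus on any ball centred at $0$, the mean of $|y|$ with weight $g_w$ is at most its unweighted mean. We use this on the ball of radius $(1+\frac1n)L$ and use \eqref{tail} outside. Uniformly in $w$,
\[
\int|y|g_w\,dy\le\frac{n-1}n\Big(1+\frac1n\Big)L+o(1)\qquad\text{as }L\to\infty .
\]
The right side is less than $L$ for large $L$, and then $\mathcal T(\mathcal K)\subset\mathcal K$. The Schauder--Tychonoff theorem gives a fixed point $w$.

Splitting the two kernels near the origin shows that $w\in C^j$ implies $g_w\in C^j$, and then $w\in C^{j+1}$. So $w$ is smooth. In $\R^{n-1}$ one has $(-\Delta)^{n/2}(-|x|)=\kappa_n\delta_0$ with $\kappa_n>0$. Hence $(-\Delta)^{n/2}w=\kappa_ng_w$.

Choose $c$ with $e^{2pc}\int f_w=\kappa_n$, and set $u(x',x_n)=w(x')+c$. For $x,y\in\R^n$ we have $\int_\R|x-y|^{-\mu}dy_n=c_\mu|x'-y'|^{1-\mu}$. So the right side of \eqref{eq} equals $e^{2pc}f_w=\kappa_ng_w$, and $u$ solves \eqref{eq}. Finally, $-|x'|\le w\le L-|x'|$, and $F$ and $vF$ are positive integrable functions of $x'$. This gives the stated growth.
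\end{proof}

\end{document}
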